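\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Fixed point properties and unitary cohomology]
{Fixed point properties for groups and vanishing of unitary cohomology}
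\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated group $G$ such that $H^i(G,\Hh)=0$ for
$i=1,2,3$ and every unitary representation $\Hh$, although $G$ acts on a
three-dimensional Euclidean building with all orbits infinite, and
$H^2(G,L^1(X))\neq 0$ for an isometric representation without invariant
vectors. This disproves the conjecture of Fr\k{a}czyk and Lowe that property
$(T_n)$ implies property $(FA_n)$, and the conjecture of Bader, Bader, Bader
and Sauer that $(T_n)$ implies the vanishing of cohomology with
$L^1$-coefficients up to degree $n$. The main step uses Chebyshev centers to
embed any countable group in a finitely generated group that has no unitary
cohomology in positive degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $G$ be a countable group acting by linear isometries on a Banach space
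$E$. The group $H^1(G,E)$ vanishes exactly when every affine isometric action
with this linear part has a fixed point. By the theorem of Delorme and
Guichardet, this happens for all Hilbert spaces $E$ if and only if $G$ has
Kazhdan's property $(T)$ (see \cite{BHV}). Watatani \cite{Wat} showed that
such a group fixes a point whenever it acts on a tree. Bader, Gelander and
Monod \cite{BGM} showed that it also fixes a point whenever it acts by affine
isometries on an $L^1$-space. Their proof passes from a bounded orbit to its
Chebyshev center, which is invariant, and is weakly compact because $L^1$ is
L-embedded. Lau and Zhang \cite{LZ} developed this method for semigroups of
nonexpansive mappings on L-embedded convex sets.

Each of these properties has a version in higher degrees. Following Bader and
Sauer \cite{BS}, we say that $G$ has \emph{property $(T_n)$} if
$H^i(G,\Hh)=0$ for $1\le i\le n$ and every unitary representation $\Hh$
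without nonzero invariant vectors. If this holds for all unitary
representations, $G$ has \emph{property $[T_n]$}. We shall compare these with
the following two properties, the first of which is due to Farb \cite{Farb}.
\begin{description}
\item[$(FA_n)$] Every cellular isometric action of $G$ on an $n$-dimensional
CAT(0) cell complex has a fixed point.
\item[$(L_n)$] $H^i(G,L^1(X))=0$ for $1\le i\le n$, for every measure space
$X$ and every linear isometric action of $G$ on $L^1(X)$ without nonzero
invariant vectors.
\end{description}
Thus $(T_1)$ implies both $(FA_1)$ and $(L_1)$. In higher degrees the
following is known.
\begin{enumerate}
\item A lattice in a connected simple Lie group of rank $r$ with finite center
has $(T_{r-1})$ (\cite{BS}).
\item For $r\geq 2$, such a lattice also has $(L_{r-1})$ and $(FA_{r-1})$
(\cite{BBBS}).
\item Cocompact lattices in $F_4^{-20}$ have $(T_3)$ (\cite{BS}) and $(FA_2)$
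(\cite{FL}).
\item Property $(L_n)$ forces every simplicial action on a contractible
$n$-dimensional simplicial complex to have a finite orbit (\cite{BBBS}).
\end{enumerate}
Fr\k{a}czyk and Lowe conjectured that every group with $(T_n)$ has $(FA_n)$.
Their conjecture is recorded as open in the introduction of the recent paper
\cite{BBBS} of Bader, Bader, Bader and Sauer, who conjecture further that
$(T_n)$ implies $(L_n)$, together with the Hausdorff property of
$H^{n+1}(G,L^1(X))$. The second conjecture would extend the fixed point
theorem for $L^1$ to all degrees.

The purpose of this paper is to show that both conjectures are false. We prove
(Theorem~\ref{main}) that there is a finitely generated group with $[T_3]$
that has neither $(FA_3)$ nor $(L_2)$. So the first conjecture fails for
$n=3$, and the second fails for $n=2$ and $n=3$. We do not decide the remaining
values $n\geq2$.

In Section~\ref{centers} we construct finitely generated groups that have
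$[T_n]$ for every $n$ (Theorem~\ref{acyclic}). Here, as in
\cite{BGM,LZ}, a bounded set preserved by a group yields a fixed point through
its Chebyshev center. We apply this fact in Hilbert space to the values of a cochain
on the link of a simplex, and show that the centers so obtained form a
contracting homotopy. In Section~\ref{crossed} we use these groups to imitate,
up to degree three, the cohomology of any finite complex
(Theorem~\ref{KT}). This is a version for unitary coefficients of the theorem
of Kan and Thurston \cite{KT}. Section~\ref{counter} contains the
counterexample, and Section~\ref{open} some open questions.

\section{Preliminaries}\label{Prel}

All groups are discrete and all vector spaces are complex. If $\Hh$ is a
unitary representation of a group $L$, then $\Hh^L$ denotes the space of
invariant vectors and $P_L$ the orthogonal projection onto it.

The Chebyshev center of a nonempty bounded set $B$ in a Banach space consists
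of the points $x$ at which $\sup_{b\in B}\|x-b\|$ is least. In an L-embedded
space it is nonempty, convex and weakly compact, and it is invariant under the
isometries that map $B$ onto $B$ (\cite{BGM}, \cite[Lemma~3.3]{LZ}). In a
Hilbert space it is a single point. Hence if $B\subset\Hh$ is $L$-invariant,
its center is $L$-fixed and lies within $\diam B$ of every point of $B$.
Consequently
\begin{equation}\label{center}
\|\xi-P_L\xi\|\le \diam B \qquad (\xi\in B).
\end{equation}
The center of an orbit $L\xi$ is $P_L\xi$.

A group $L$ with property $(T)$ has a finite generating set $\Sigma$, and the
operator $\sum_{s\in\Sigma}(2-s-s^{-1})$ is invertible on $(\Hh^L)^\perp$ for
every $\Hh$ (see \cite{BHV}). In particular, a vector that is almost invariant
under $\Sigma$ is close to $\Hh^L$. Every countable group embeds in a group
with $(T)$, because there are non-elementary hyperbolic groups with $(T)$ and
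these are SQ-universal \cite{Ol}. The next lemma is standard; arguments of this
kind are used in \cite{BS,BBBS}.

\begin{lemma}\label{centralizer}
Let $\Hh$ be a unitary representation of $K$, and let $A$ and $L$ be commuting
subgroups of $K$, where $L$ has $(T)$. Let $E\subset\Hh$ be a closed subspace
invariant under $A$ and $L$, with $E^L=0$. Then for every $c\in H^i(K,\Hh)$
the component of $c|_A$ in $H^i(A,E)$ is zero.
\end{lemma}
\begin{proof}
Inner automorphisms act trivially on $H^i(K,\Hh)$. Since $s\in L$ centralizes
$A$, it follows that $c|_A$ is fixed by the action of $s$ on coefficients. So
its component in $H^i(A,E)$ is annihilated by $\sum_{s\in\Sigma}(2-s-s^{-1})$,
which is an automorphism of the $A$-module $E$.
\end{proof}

A \emph{crossed module} is a homomorphism $\partial\colon M\to F$ together with
an action of $F$ on $M$ such that $\partial({}^um)=u\,\partial(m)u^{-1}$ and
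${}^{\partial m}m'=mm'm^{-1}$. We need the following facts
(see \cite{Loday,BH} and \cite[Section~2.4]{BHS}).
\begin{enumerate}
\item[(C1)] A crossed module has a functorial connected classifying space
$B(M\to F)$. Its first two homotopy groups are naturally
$\operatorname{coker}\partial$ and $\ker\partial$, and the others vanish.
\item[(C2)] There is a homotopy fibration $K(M,1)\to K(F,1)\to B(M\to F)$ whose
first map induces $\partial$.
\item[(C3)] If $Y$ is a CW complex with one vertex, then the boundary map
$\pi_2(Y,Y^1)\to\pi_1(Y^1)$ is a crossed module. There is a map from $Y$ to its
classifying space that induces isomorphisms on $\pi_1$ and $\pi_2$.
\end{enumerate}

Finally, $SL_4(\Q_p)$ contains torsion-free cocompact lattices \cite{BoH}. Such
a lattice acts freely and cocompactly on the Bruhat--Tits building, which is a
three-dimensional CAT(0) simplicial complex. If the prime $p$ is large enough,
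the lattice has $[T_2]$. This is Garland's vanishing theorem \cite{Gar}, as
extended to arbitrary unitary coefficients by Ballmann and
\'Swi\k{a}tkowski \cite{BSw}.

\section{Chebyshev centers and groups without unitary cohomology}
\label{centers}

We begin with a way of computing the center of an orbit. It is a form of the
averaging used in Olshanski's work on the infinite symmetric group \cite{Olsh}.

Let $\B$ be an atomless Boolean algebra of subsets of a set $O$. Let a group
$L$ act on $O$, preserving $\B$, and on a set $\F$. Suppose that each $f\in\F$
has a \emph{support} $|f|\in\B\setminus\{\emptyset,O\}$, that $|gf|=g|f|$ for
$g\in L$, and that every nonempty member of $\B$ contains a support. We call
$f_1,\dots,f_m$ \emph{independent} if their supports are pairwise disjoint and
do not cover $O$.

\begin{lemma}\label{average}
Suppose that $L$ is transitive on $\F$ and on ordered independent pairs. Let
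$f\mapsto\xi_f$ be an equivariant map from $\F$ to a unitary representation of
$L$. If $f_1,\dots,f_m$ are independent and $f\in\F$, then
\[
\Big\|\frac1m\sum_{j=1}^m\xi_{f_j}-P_L\xi_f\Big\|\le\frac{6\|\xi_f\|}{\sqrt m}.
\]
\end{lemma}
\begin{proof}
By transitivity $b=\|\xi_f\|^2$ is constant, and $a=\la\xi_f,\xi_{f'}\ra$ is a
real constant on independent pairs. If two families of size $m$ are jointly
independent, the squared distance between their means is
$2(b-a)/m\le 4b/m$.

Take any two independent families of size $m$. As $\B$ is atomless, there are
disjoint nonempty $R,R'\in\B$ that miss the supports of the first and of the
second family, respectively. Choose an independent family of size $m$ supported
in a proper subset of $R$, and another in a proper subset of $R'$. This joins
the two given families by three jointly independent steps. Hence the set of
means of all independent families of size $m$ has diameter at most
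$6\sqrt{b/m}$. This set is $L$-invariant, and $P_L$ takes each of its points to
$P_L\xi_f$. Now apply \eqref{center}.
\end{proof}

For the rest of this section, $F$ is a finitely generated group acting by
automorphisms on a group $M$, and $M$ is generated by the $F$-orbits of
$m_1,\dots,m_r$. We shall construct a group $K$ containing $M$.

Let $V$ be Thompson's group, acting on the Cantor set $\{0,1\}^\N$. Its orbits
are dense. It is transitive on the nonempty proper clopen sets, and on the
ordered pairs of disjoint such sets with proper union. Choose a group $\Lambda$
with $(T)$ that contains $V\times F$. Since $V$ acts freely on $\Lambda$ by left
translation, there is a $V$-equivariant map $\rho\colon\Lambda\to\{0,1\}^\N$.
For clopen $S$ write $\Lambda_S=\rho^{-1}(S)$, which is infinite if
$S\ne\emptyset$. Fix a nonempty proper clopen set $S_0$, an element
$t_0\in\Lambda_{S_0}$, and a permutation $\sigma$ of $\Lambda$ with
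$\sigma(\Lambda_{S_0})=\Lambda_{S_0}\setminus\{t_0\}$.

Let $\Omega=\Lambda^\N$ with the product topology. We write its points as
infinite words and put $AU=\{tx: t\in A,\ x\in U\}$ for $A\subset\Lambda$ and
$U\subset\Omega$. Every nonempty clopen subset of $\Omega$ is a disjoint union
of infinitely many cylinders, so it is homeomorphic to $\Omega$. Permutations of
$\Lambda$, in particular $\sigma$ and the left translations, act on $\Omega$
through the first letter.

An \emph{arrow} $f\colon U\to U'$ between clopen sets is a map
\[
U\times M\to U'\times M,\qquad (x,m)\mapsto(\bar f(x),\lambda(x)m),
\]
where $\bar f\colon U\to U'$ is a homeomorphism and the \emph{label}
$\lambda\colon U\to M$ is locally constant. A homeomorphism is regarded as an
arrow with label $1$, and arrows act on subsets of $\Omega$ through $\bar f$.
Let $s_t\colon\Omega\to t\Omega$ be the map $x\mapsto tx$. For an arrow
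$f\colon U\to U'$, let $\psi(f)\colon\Lambda U\to\Lambda U'$ be the arrow that
equals $s_tfs_t^{-1}$ on $tU$ for each $t\in\Lambda$.

Put $\Omega_1=\Lambda_{S_0}\Omega$ and $\Omega_2=\Omega\setminus\Omega_1$. Let
$\Sigma_0$ consist of the following arrows from $\Omega$ to $\Omega$:
\begin{itemize}
\item $\sigma$ and a finite generating set of $\Lambda$;
\item two homeomorphisms that agree with $s_{t_0}$ on $\Omega_1$ and on
$\Omega_2$, respectively;
\item $\mu(tt'x)=\beta(t,t')x$, where $\beta\colon\Lambda^2\to\Lambda$ is a
bijection;
\item for $1\le j\le r$, the arrow $\delta_j$ over the identity map whose label
on $t\Omega$ is ${}^tm_j$ if $t\in F$, and $1$ otherwise.
\end{itemize}
Let $\Pi$ be the group generated by the finite set
$\Sigma_0\cup\psi(\Sigma_0)$. Let $\B$ be the Boolean algebra generated by the
$\Pi$-translates of $\Omega_1$ and $\Lambda\Omega_1$.

\begin{defn}
An arrow $f\colon U\to U'$ is \emph{admissible} if $U$ has a finite partition
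into members of $\B$, on each of which $f$ agrees with an element of $\Pi$. For
$U\in\B$, let $K(U)$ be the group of admissible arrows $U\to U$, extended by the
identity outside $U$. We put $K=K(\Omega)$.
\end{defn}

Admissible arrows are closed under composition, inversion, finite disjoint
unions and restriction to members of $\B$. The arrow $s_{t_0}$ is admissible,
hence so is every $s_t$. Thus $\B$ contains all cylinders and is atomless. It
also contains $\Lambda_S\Omega$ for every clopen $S$, by the transitivity of
$V$. Let $\phi_t\colon K\to K(t\Omega)$ be the isomorphism
$g\mapsto s_tgs_t^{-1}$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $f$ is admissible, so is $\psi(f)$.
\item[(b)] Any two nonempty members of $\B$ are joined by an admissible arrow.
An admissible arrow between proper subsets of $O\in\B$ extends to an element of
$K(O)$.
\item[(c)] If $U\in\B$ is nonempty and proper, there are conjugates $K',K''$ of
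$K(U)$ such that $K=K''K'K''K'$.
\item[(d)] The group $F$ acts on $K$ through the labels, and the arrows over the
identity with constant label give an equivariant embedding $c\colon M\to K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\psi(\psi(g))=\mu^{-1}\psi(g)\mu$ for every arrow
$g\colon\Omega\to\Omega$, so $\psi(\Pi)\subset\Pi$. The map $U\mapsto\Lambda U$
preserves Boolean operations. Moreover $\Lambda(gU)=\psi(g)(\Lambda U)$ and
$\Lambda(\Lambda\Omega_1)=\mu^{-1}(\Lambda\Omega_1)$. Hence this map takes $\B$
into $\B$, and (a) follows.

(b) We use Pe\l czy\'nski's decomposition method. Let $U\in\B$ be nonempty.
Write $U$ as the disjoint union of a cylinder $U_0$ and a set $R\in\B$. The map
that equals $\sigma$ on $\Lambda_{S_0}R$ and the identity elsewhere is an
admissible arrow $\Omega\to\Omega\setminus t_0R$. So there are admissible arrows
$U_0\to\Omega\setminus t_0R$ and $R\to t_0R$, whose union maps $U$ onto
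$\Omega$. For the second statement, join the two complements in $O$ by an
admissible arrow.

(c) Choose disjoint nonempty $A,B\in\B$ with $A\cup B\neq\Omega$. Put
$K'=K(\Omega\setminus A)$ and $K''=K(\Omega\setminus B)$. By (b), both are
conjugate to $K(U)$. Let $g\in K$. After multiplying $g$ on the left by an
element of $K''$, we may assume that the nonempty set $\Omega\setminus gA$ is not
contained in $A$. An element of $K'$ then maps a part of
$\Omega\setminus(gA\cup A)$ onto a set properly containing $B$. After this
second multiplication, $gA$ is a proper subset of $\Omega\setminus B$. Now
$g|_A$ extends to some $k\in K''$, and $k^{-1}g\in K'$.

(d) The action of $u\in F$ on labels commutes with $\psi$, fixes the arrows with
label $1$, and takes $\delta_j$ to its conjugate by the left translation
$u^{-1}$. So it preserves $\Pi$ and $K$. For $t\in F$, the arrow
$s_t^{-1}\delta_js_t$ has constant label ${}^tm_j$, and these labels generate
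$M$.
\end{proof}

For a clopen $S\subset\{0,1\}^\N$ and $g\in K$, let $\psi_S(g)\in K$ equal
$\psi(g)$ on $\Lambda_S\Omega$ and the identity elsewhere. Then $\psi_S$ is a
homomorphism, and $v\psi_S(g)v^{-1}=\psi_{vS}(g)$ for $v\in V$. The subgroup
$\psi(K)$ commutes with $\Lambda$. By the choice of $\sigma$,
\begin{equation}\label{swindle}
\psi_{S_0}(g)=\phi_{t_0}(g)\cdot\sigma\psi_{S_0}(g)\sigma^{-1}\qquad(g\in K),
\end{equation}
and the two factors are supported in $t_0\Omega$ and in its complement. This is
the infinite repetition device of Mather \cite{Mat} and Wagoner \cite{Wag}. The
arrow $\mu$ makes it available inside a finitely generated group. The first half
of the next proof follows a method of Nekrashevych \cite{Nek}.

\begin{lemma}\label{fg}
The group $K$ is finitely generated.
\end{lemma}
\begin{proof}
Fix distinct $t_1,\dots,t_5\in\Lambda$ and write $\phi_i=\phi_{t_i}$. For $a$ in
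the alternating group $A_5$ and $U\in\B$, let $a^U\in K$ send $t_ix$ to
$t_{a(i)}x$ for $x\in U$, and fix all other points. Let $K_1$ be the finitely
generated group generated by $\phi_1(\Pi),\dots,\phi_5(\Pi)$ and the $a^U$ with
$U\in\{\Omega,\Omega_1,\Lambda\Omega_1\}$.

Consider the sets $U\in\B$ such that $a^U\in K_1$ for all $a$. They are closed
under complements. They are closed under intersections, because
$[a^U,b^{U'}]=[a,b]^{U\cap U'}$ and $A_5$ is perfect. They are closed under
translation by $p\in\Pi$, as one sees by conjugating with
$\phi_1(p)\cdots\phi_5(p)$. So they exhaust $\B$.

Let $g\in K$ agree with $p_j\in\Pi$ on $U_j$, where the $U_j$ partition
$\Omega$, and let $a(1)=2$. Then
\[
\phi_1(g)\,a^\Omega\,\phi_1(g)^{-1}
=\prod_j\phi_1(p_j)\,a^{U_j}\,\phi_1(p_j)^{-1}\in K_1 .
\]
Multiplying on the right by $(a^\Omega)^{-1}$ gives
$\phi_1(g)\phi_2(g)^{-1}\in K_1$. In particular, $K_1$ contains
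$w=\phi_1(\psi_{S_0}(g))\phi_2(\psi_{S_0}(g))^{-1}$. By \eqref{swindle},
\[
\phi_1(\phi_{t_0}(g))=w\,\phi_1(\sigma)\,w^{-1}\phi_1(\sigma)^{-1}\in K_1 .
\]
Thus $K(t_1t_0\Omega)\subset K_1$. By Lemma~\ref{basic}(c), $K$ is generated by
$K_1$ and two more elements.
\end{proof}

\begin{lemma}\label{T}
The group $K$ has property $(T)$.
\end{lemma}
\begin{proof}
Let $\Hh$ be a unitary representation of $K$. For $g\in K$ define a contraction
on $\Hh^V$ by $A_g=P_V\psi_S(g)$, where $S$ is any nonempty proper clopen set.
By transitivity it does not depend on $S$. Similarly, the operator
$A_{g,h}=P_V\psi_S(g)\psi_{S'}(h)$ on $\Hh^V$ is the same for all independent
pairs $S,S'$. It follows that $A_{g,h}=A_{h,g}$ and $A_{g,g}=A_g$.

Let $\eta\in\Hh^V$, and let $S,S_1,\dots,S_m$ be independent. Then
\[
A_{g,h}\eta=P_V\psi_S(g)\,\frac1m\sum_{j=1}^m\psi_{S_j}(h)\eta .
\]
By Lemma~\ref{average}, applied to $V$ and the map $S'\mapsto\psi_{S'}(h)\eta$,
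the mean tends to $A_h\eta$ as $m\to\infty$. Hence $A_{g,h}=A_gA_h$, and the
$A_g$ are commuting idempotents.

Suppose now that $\Hh$ has almost invariant vectors. Let $\Sigma$ be a finite
generating set of $K$. By Lemma~\ref{basic}(c), there are $k_1,k_2\in K$ such
that every element of $K$ is a product of four elements of the groups
$k_i\phi_{t_0}(K)k_i^{-1}$. Let $\ep>0$. As $\Lambda$ has $(T)$, there is a unit
vector $\xi\in\Hh^\Lambda$ that is moved by at most $\ep$ by $k_1$, $k_2$,
$\sigma$ and the $\psi_{S_0}(s)$ with $s\in\Sigma$. Put
$\eta=(\prod_{s\in\Sigma}A_s)\xi$. Then $\|\eta-\xi\|\le|\Sigma|\ep$, and
$A_s\eta=\eta$ for $s\in\Sigma$. Since $P_V$ is an orthogonal projection and
$\psi_{S_0}(s)$ is unitary, the last equality gives $\psi_{S_0}(s)\eta=\eta$. So
$\eta$ is fixed by $\psi_{S_0}(K)$, and this group moves $\xi$ by at most
$2|\Sigma|\ep$.

By \eqref{swindle}, $\phi_{t_0}(K)$ moves $\xi$ by at most $(4|\Sigma|+2)\ep$.
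Hence $\diam K\xi\le 16(|\Sigma|+1)\ep$. For small $\ep$, the Chebyshev center of
$K\xi$ is a nonzero invariant vector.
\end{proof}

By Lemma~\ref{basic}(b), $K(U)\cong K$ for every nonempty $U\in\B$. In a unitary
representation of $K$ we abbreviate $P_{K(U)}$ to $P_U$. The next lemma says
that certain orbits of a smaller and of a larger group have the same center.

\begin{lemma}\label{overlap}
Let $U,U'\in\B$ with $U\cap U'\neq\emptyset$. If $\xi$ is fixed by $K(U')$, then
$P_U\xi=P_{U\cup U'}\xi$.
\end{lemma}
\begin{proof}
Put $O=U\cup U'$ and $A=U\setminus U'$. If $A=\emptyset$, both sides equal
$\xi$. Otherwise let $\F$ be the set of admissible arrows from $A$ onto proper
subsets of $O$, the support of an arrow being its image. By
Lemma~\ref{basic}(b), $K(O)$ is transitive on $\F$ and on ordered independent
pairs. For $f\in\F$ put $\xi_f=g\xi$, where $g\in K(O)$ extends $f$. This is well
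defined because $\xi$ is fixed by $K(O\setminus A)$, and it is equivariant.

Choose independent $f_1,\dots,f_m$ supported in a proper subset of $U$. Since
$A\neq U$, each $f_j$ extends to an element of $K(U)$. So the mean $\xi_m$ of the
$\xi_{f_j}$ satisfies $P_U\xi_m=P_U\xi$. By Lemma~\ref{average},
$\xi_m\to P_O\xi$. Therefore $P_U\xi=P_UP_O\xi=P_O\xi$.
\end{proof}

Complexes of disjoint embeddings, like the one in the next proof, are used in
homological stability and in bounded cohomology (see \cite{SW,MN}).

\begin{lemma}\label{injective}
Let $i\geq1$, and suppose that $H^q(K,\Hh)=0$ for $1\le q<i$ and every unitary
representation $\Hh$. Then the restriction $H^i(K,\Hh)\to H^i(K(U),\Hh)$ is
injective for every $\Hh$ and every nonempty proper $U\in\B$.
\end{lemma}
\begin{proof}
Let $\X$ be the simplicial complex whose vertices are the admissible arrows from
$\Omega$ onto proper subsets of $\Omega$, and whose simplices are the
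independent families, with supports given by images. By Lemma~\ref{basic}(b),
the link of every vertex is isomorphic to $\X$.

We first show that $\X$ is acyclic, by induction on the degree $n\geq0$ of a
reduced cycle $z$. Fix $x\in\Omega$. Suppose that a vertex $f$ of $z$ has
$x\in|f|$. Write $z=f*y+z'$, where $z'$ does not involve $f$. Then $y$ is a
reduced $(n-1)$-cycle in the link of $f$, so $y=\partial w$ in this link. (For
$n=0$ this holds because the link is nonempty.) Choose a vertex $f'$ with
$|f'|\subset|f|\setminus\{x\}$. The link of $f'$ contains that of $f$, and
\[
z+\partial(f*w)-\partial(f'*w)=f'*y+z' .
\]
After finitely many such steps, no vertex of $z$ has $x$ in its support. Choose
a vertex $f_0$ supported in a proper subset of the complement of all these
supports. Then $z=\partial(f_0*z)$.

The group $K$ is transitive on the $p$-simplices of $\X$. The stabilizer of
$\{f_0,\dots,f_p\}$ is $K(O)\times\Sym(p+1)$, where
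$O=\Omega\setminus\bigcup_j|f_j|$. Thus there is a spectral sequence
\cite[Chapter~VII]{Brown}
\[
E_1^{p,q}=H^q(K(O)\times\Sym(p+1),\Hh\otimes\operatorname{sgn})
\ \Longrightarrow\ H^{p+q}(K,\Hh).
\]
Its edge map is the restriction to a vertex stabilizer, which we may take to be
$K(U)$. The rows $1\le q<i$ vanish by hypothesis. So it suffices to show that
$E_2^{p,0}=0$ for $p\geq1$.

The row $q=0$ is the complex of equivariant alternating functions $\varphi$ on
ordered simplices, with values in $\Hh$. Given a simplex $(f_1,\dots,f_p)$ with
uncovered set $O$, the values $\varphi(f,f_1,\dots,f_p)$, for $f$ in its link,
form one orbit of $K(O)$. Let $(h\varphi)(f_1,\dots,f_p)$ be the Chebyshev center
of this orbit:
\[
(h\varphi)(f_1,\dots,f_p)=P_O\,\varphi(f,f_1,\dots,f_p).
\]
Then $h\varphi$ is equivariant and alternating. Now let $O$ be the uncovered set
of $(f_0,\dots,f_p)$, and let $f$ be in the link. Since $\varphi(f_0,\dots,f_p)$
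is fixed by $K(O)$,
\[
(hd\varphi)(f_0,\dots,f_p)=\varphi(f_0,\dots,f_p)
-\sum_{j=0}^p(-1)^jP_O\,\varphi(f,f_0,\dots,\widehat{f_j},\dots,f_p).
\]
The vector to which $P_O$ is applied in the $j$th term is fixed by
$K((O\setminus|f|)\cup|f_j|)$, and $O\setminus|f|\neq\emptyset$. By
Lemma~\ref{overlap}, we may replace $P_O$ there by $P_{O\cup|f_j|}$. The sum then
becomes $(dh\varphi)(f_0,\dots,f_p)$. Hence $hd+dh$ is the identity in degrees
$p\geq1$.
\end{proof}

We can now prove the main theorem of this section.

\begin{thm}\label{acyclic}
The group $K$ is finitely generated, and $H^i(K,\Hh)=0$ for every $i\geq1$ and
every unitary representation $\Hh$. Moreover, $H^i(K,E)=0$ for $i\geq1$ and
every vector space $E$ with trivial action.
\end{thm}
\begin{proof}
Finite generation is Lemma~\ref{fg}. We use induction on $i$. By
Lemma~\ref{injective}, it is enough to show that $\phi_t^*\alpha=0$ for each
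$\alpha\in H^i(K,\Hh)$, where $t=t_0$.

First let $\Hh=\C$ be trivial. We have $H_q(K,\C)=0$ for $1\le q<i$. So
\eqref{swindle} and the K\"unneth formula give
\[
\psi_{S_0}^*\alpha=\phi_t^*\alpha+(\sigma\psi_{S_0}\sigma^{-1})^*\alpha
=\phi_t^*\alpha+\psi_{S_0}^*\alpha .
\]
Thus $\alpha=0$. It follows that $H_q(K,\C)=0$ for $1\le q\le i$, and hence that
$H^q(K,E)=0$ in these degrees for every vector space $E$ with trivial action.

We may now assume $\Hh^K=0$. For $u\in\Lambda$ put
$R_u=P_{\Omega\setminus u\Omega}$. Let $A=K(t\Omega)$ and
$L=K(\Omega\setminus t\Omega)$. These groups commute, and $L$ has $(T)$ by
Lemma~\ref{T}. Lemma~\ref{centralizer}, applied to $(1-R_t)\Hh$, gives
\begin{equation}\label{first}
\phi_t^*\alpha=R_t\phi_t^*\alpha .
\end{equation}

The group $L\cong K$ acts trivially on $R_t\Hh$, so $H^q(L,R_t\Hh)=0$ for
$1\le q\le i$. By the Hochschild--Serre spectral sequence, the class
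$R_t(\alpha|_{A\times L})$ is inflated from $A$. Now $\psi$ maps $K$ into
$A\times L$, and its first component is $\phi_t$. Hence
\begin{equation}\label{second}
R_t\phi_t^*\alpha=R_t\psi^*\alpha .
\end{equation}

Finally, Lemma~\ref{overlap} gives $R_uR_{u'}=P_\Omega=0$ for $u\neq u'$. So the
spaces $R_u\Hh$ are pairwise orthogonal. Each is invariant under $\psi(K)$, and
the infinite group $\Lambda$ permutes them transitively. Their Hilbert sum
therefore has no nonzero $\Lambda$-invariant vector. Lemma~\ref{centralizer},
applied to the commuting groups $\psi(K)$ and $\Lambda$, yields
$R_t\psi^*\alpha=0$. With \eqref{first} and \eqref{second}, this completes the
induction.
\end{proof}

Every countable group embeds in a finitely generated group $M$. Taking $F$
trivial, we obtain the following.

\begin{cor}
Every countable group embeds in a finitely generated group that has $[T_n]$ for
all $n$.
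\end{cor}

\section{Extension by a crossed module}\label{crossed}

The action of $F$ on $K$ allows us to prescribe a fundamental group and a second
homotopy group at the same time. The construction is in the spirit of the
realization of three-dimensional cohomology classes by Eilenberg and MacLane
\cite{EM}.

\begin{thm}\label{KT}
Let $Y$ be a finite CW complex with one vertex, and let $Q=\pi_1(Y)$. There are
a finitely generated group $G$ and a surjection $G\to Q$, with kernel $N$, for
which the following holds. If $E$ is a unitary representation of $G$, or any
linear representation of $Q$, then
\[
H^i(G,E)\cong H^i(Y,E^N)\quad(i\le2),\qquad
H^3(G,E)\hookrightarrow H^3(Y,E^N).
\]
\end{thm}
\begin{proof}
Consider the crossed module $\partial\colon M\to F$ with $M=\pi_2(Y,Y^1)$ and
$F=\pi_1(Y^1)$. The group $F$ is finitely generated, and $M$ is generated by the
$F$-orbits of the classes of the $2$-cells. Let $K$ and $c\colon M\to K$ be as in
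Section~\ref{centers}.

For $m\in M$, the element $\partial m$ acts on labels as conjugation by $m$. So
it acts on $K$ as conjugation by $c(m)$. It follows that
\[
m\mapsto(c(m)^{-1},\partial m)
\]
is an $F$-equivariant homomorphism from $M$ into $K\rtimes F$ whose image
centralizes $K$. This image is normal. Let $G$ be the quotient of $K\rtimes F$ by
it. Then $G$ is finitely generated and acts on $K$ by conjugation, and the
natural map $K\to G$ is a crossed module. Its kernel is $c(\ker\partial)$. If $N$
is its image, then $G/N=F/\partial M=Q$.

The maps $c\colon M\to K$ and $F\to G$ form a morphism of crossed modules that
induces isomorphisms on kernels and cokernels. Put $Z=B(K\to G)$. By (C1) and
(C3), there is a map $Y\to Z$ that induces isomorphisms on $\pi_1$ and $\pi_2$.
As $\pi_3(Z)=0$, this map is $3$-connected. Hence, with any local coefficients,
$H^i(Z)\to H^i(Y)$ is bijective for $i\le2$ and injective for $i=3$.

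By (C2), there is a homotopy fibration $K(K,1)\to K(G,1)\to Z$. For both kinds of
coefficients in the statement, Theorem~\ref{acyclic} gives $H^q(K,E)=0$ for
$q\geq1$, while $H^0(K,E)=E^N$. The Serre spectral sequence now gives
$H^i(G,E)\cong H^i(Z,E^N)$ for all $i$.
\end{proof}

\section{Fixed point properties for groups with $[T_3]$}\label{counter}

It remains to choose $Y$. The idea of attaching cells so as to remove the
cohomology with Hilbert space coefficients goes back to the work of Farber and
Weinberger \cite{FW}, and of Higson, Roe and Schick \cite{HRS}, on the
zero-in-the-spectrum problem.

\begin{thm}\label{quotient}
Let $Q$ be an infinite group with $[T_2]$ that has a $K(Q,1)$ with finite
$3$-skeleton. Then $Q$ is a quotient of a finitely generated group $G$ that has
$[T_3]$ and does not have $(L_2)$.
\end{thm}
\begin{proof}
Let $Y_0$ be such a $K(Q,1)$; we may assume it has one vertex. For $k\le3$, let
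$C_k$ be the cellular chain modules of its universal cover. They are free
$\Zz Q$-modules of finite rank. Let $\partial_k\colon C_k\to C_{k-1}$ be the
boundary maps, and let $\partial_k^*\colon C_{k-1}\to C_k$ be their transposes
with respect to the cells of the universal cover. For a representation $E$ of
$Q$, put $C^k=\Hom_Q(C_k,E)$ and define
\[
d_k\varphi=\varphi\circ\partial_{k+1},\qquad
d_k^*\varphi=\varphi\circ\partial_{k+1}^*,\qquad
\Delta_k=d_{k-1}d_{k-1}^*+d_k^*d_k .
\]

If $E$ is unitary, then $C^k$ is a finite sum of copies of $E$, and $d_k^*$ is
the adjoint of $d_k$. In this case $\Delta_1$ and $\Delta_2$ are invertible.
Otherwise there would be unit vectors $\varphi_n\in C^k$, with $k=1$ or $2$, such
that $d_k\varphi_n\to0$ and $d_{k-1}^*\varphi_n\to0$. In an ultrapower of $E$
they would define a nonzero cocycle orthogonal to all coboundaries, contrary to
$[T_2]$.

We build $Y$ as follows. Start with the wedge of the $2$-skeleton of $Y_0$ and
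one $2$-sphere for each edge of $Y_0$. By the Hurewicz theorem, its second
homotopy group is $\ker\partial_2\oplus C_1$. Attach $3$-cells, indexed by the
basis of $C_2\oplus C_1$, with boundary map
\[
\partial_3\partial_3^*\oplus(\partial_1^*\partial_1+\partial_2\partial_2^*)\colon
\ C_2\oplus C_1\longrightarrow\ker\partial_2\oplus C_1 .
\]
Since $\partial_3^*\partial_2^*=0$, the map
$(\partial_2^*,0)\colon C_1\to C_2\oplus C_1$ takes values in the $3$-cycles of
the universal cover. The Hurewicz map $\pi_3\to H_3$ of a simply connected
complex is onto. So we can attach $4$-cells, indexed by the basis of $C_1$, with
this boundary map. The resulting finite complex $Y$ has one vertex and
fundamental group $Q$. Its cochain complex with coefficients in $E$ is the direct
sum of
\begin{equation}\label{long}
C^0\xrightarrow{\ d_0\ }C^1\xrightarrow{\ d_1\ }C^2
\xrightarrow{\ d_2^*d_2\ }C^2\xrightarrow{\ d_1^*\ }C^1,
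\end{equation}
in degrees $0$ to $4$, and of
\begin{equation}\label{short}
C^1\xrightarrow{\ \Delta_1\ }C^1,
\end{equation}
in degrees $2$ and $3$. Let $G$ be the group that Theorem~\ref{KT} associates
with $Y$.

We show that $G$ has $[T_3]$. By Theorem~\ref{KT}, it suffices to check that
$H^i(Y,E)=0$ for $i=1,2,3$ and every unitary representation $E$ of $Q$. The
complex \eqref{short} is exact. The complex \eqref{long} is exact in degrees $1$
and $2$, because $Q$ has $[T_2]$ and $\ker d_2^*d_2=\ker d_2$. For degree $3$,
let $\varphi\in C^2$ satisfy $d_1^*\varphi=0$, and write
\[
\varphi=\Delta_2\chi=d_1d_1^*\chi+d_2^*d_2\chi .
\]
The first summand is orthogonal both to $\varphi$ and to the second summand, so
it is zero. Thus $\varphi\in\im d_2^*d_2$.

It remains to show that $(L_2)$ fails. The group $Q$ is infinite and has $(T)$,
so it is not amenable. Hence it acts on a compact metrizable space $X$ with no
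invariant probability measure. Let $q_1,\dots,q_l$ be the generators of $Q$ given
by the edges of $Y_0$. By the Markov--Kakutani theorem, there is a probability
measure $\nu$ on $X$ with
\[
\nu=\frac1{2l}\sum_{j=1}^l(q_j\nu+q_j^{-1}\nu).
\]
This identity shows that $\nu$ is quasi-invariant. Let $E=L^1(X,\nu)$, viewed as
the space of complex measures absolutely continuous with respect to $\nu$. The
group $Q$ acts on $E$ by linear isometries. There is no nonzero invariant vector,
since its total variation would be an invariant measure.

Regard $\nu$ as an element of $C^0=E$. Then $d_0\nu=(q_j\nu-\nu)_j$ is not zero,
whereas
\[
d_0^*d_0\nu=\sum_{j=1}^l(2-q_j-q_j^{-1})\nu=0 .
\]
Since also $d_1d_0=0$, we get $\Delta_1(d_0\nu)=0$. So \eqref{short} has nonzero
cohomology in degree $2$. By Theorem~\ref{KT},
$H^2(G,E)\cong H^2(Y,E)\neq0$.
\end{proof}

\begin{thm}\label{main}
There is a finitely generated group $G$ with the following properties.
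\begin{enumerate}
\item[(a)] $H^i(G,\Hh)=0$ for $i=1,2,3$ and every unitary representation $\Hh$.
\item[(b)] $G$ acts simplicially, isometrically and cocompactly on a
three-dimensional Euclidean building, and every orbit is infinite.
\item[(c)] $H^2(G,L^1(X,\nu))\neq0$ for some probability space $(X,\nu)$ and some
linear isometric action without nonzero invariant vectors.
\end{enumerate}
In particular, $(T_3)$ does not imply $(FA_3)$, and $(T_n)$ does not imply
$(L_n)$ for $n=2,3$.
\end{thm}
\begin{proof}
Let $Q$ be a torsion-free cocompact lattice in $SL_4(\Q_p)$, with $p$ large. As
recalled in Section~\ref{Prel}, $Q$ has $[T_2]$ and acts freely on the building.
The quotient of the building is a finite $K(Q,1)$. Theorem~\ref{quotient} gives a
group $G$ satisfying (a) and (c), together with a surjection $G\to Q$. Letting
$G$ act on the building through $Q$, we obtain (b).
\end{proof}

\begin{remark}
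The degree in (c) is the least possible, since $(T)$ implies $(L_1)$ by the fixed
point theorem for L-embedded spaces \cite{BGM}. The class in (c) comes from a
vector $\nu$ that is an average of its translates and yet is not fixed. No such
vector exists in a strictly convex space.
\end{remark}

\section{Some remarks and open problems}\label{open}

The kernel $N$ in Theorem~\ref{KT} is a quotient of $K$, so it has $(T)$.
Consequently $H^2(Q,\Hh)$ embeds in $H^2(G,\Hh)$ for every unitary representation
$\Hh$ of $Q$, and our construction cannot remove cohomology in degree two. It
therefore leaves open the first case of the conjecture of Fr\k{a}czyk and Lowe.

\begin{question}
Does $(T_2)$ imply $(FA_2)$?
\end{question}

Theorem~\ref{KT} gives no control above degree three, because a crossed module
records only $\pi_1$ and $\pi_2$.

\begin{question}
Is there a group that has $(T_n)$ for every $n$ and acts without a fixed point on
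a finite-dimensional CAT(0) cell complex?
\end{question}

The two conjectures are stated in \cite{BBBS} without finiteness hypotheses. Our
groups are finitely generated, but we have not shown that they are finitely
presented.

\begin{question}
Can the group in Theorem~\ref{main} be chosen finitely presented, or of type
$F_\infty$?
\end{question}

\end{document}
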